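\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathbf{g}}

\begin{document}

\title[Schmidt's Game and Bounded Variation]{Schmidt's Game, Bounded Variation, and Nonuniformly Expanding Interval Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonuniformly expanding interval maps, not necessarily Markov, whose derivative has bounded variation near each of finitely many neutral points. No order of tangency is prescribed. We prove that the points whose orbits stay away from a given equicontinuous sequence of moving targets form an absolute winning set. Bounded variation cannot be replaced by any modulus of continuity weaker than Lipschitz: for each such modulus we construct a two-branched map for which the orbits avoiding the neutral fixed point do not form a winning set for Schmidt's game. The method also applies to every finitely renormalizable real quadratic map whose cycles are all repelling.
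\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

For many chaotic interval maps the points with nondense orbit form a Lebesgue-null set. Schmidt's game, and McMullen's more demanding absolute game, detect a sense in which such a set is still large: winning sets have full Hausdorff dimension, and this survives countable intersections (definitions are in \S\ref{sec:Schmidt}). Winning exceptional sets have been found for the Gauss map \cite{Sch}, for smooth expanding maps \cite{Tse,Wu}, for L\"uroth expansions \cite{MT}, and for piecewise $C^{1+\delta}$ uniformly expanding maps with finitely many branches \cite{HLY}.

Duvall \cite{Duv20} treated maps with a neutral fixed point at $0$. His maps have two full branches, are $C^2$ on each branch away from $0$, and obey the power law
\begin{equation}\label{eq:power}
C^{-1}x^{\gamma-1}\le f''(x)\le Cx^{\gamma-1}
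\end{equation}
on the left branch, for some $\gamma>0$. He proved that the points whose orbits stay away from $0$ form a strong winning set. For such maps he has since obtained arbitrary fixed targets \cite{Duv26a} and then absolute winning \cite{Duv26b}. Ji \cite{Ji26b} proved absolute winning for fixed targets and nonautonomous compositions of Liverani--Saussol--Vaienti maps. These results all assume full branches and a power law, and they use an induced Markov map whose iterates have bounded distortion.

Here we remove both assumptions, allow the target to move, and determine how much regularity is needed. Let $f\colon[0,1]\to[0,1]$ be given together with a finite or countable family of disjoint open subintervals of $(0,1)$, called \emph{branches}, which cover all but countably many points. We impose the following conditions:
\begin{enumerate}
\item\label{c1} on every branch, $f$ is $C^1$ and $|f'|>1$;
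\item\label{c2} only finitely many distinct intervals occur as images of branches;
\item\label{c3} there are $\theta\in(0,1]$ and a finite nonatomic Borel measure $\nu$ on $[0,1]$ such that, whenever $x<y$ lie in a common branch,
\[
\bigg|\log\frac{f'(x)}{f'(y)}\bigg|\le \nu\big(f[x,y]\big)^\theta;
\]
\item\label{c4} there is $\lambda_0>1$ such that $|f'|\ge\lambda_0$ on all but finitely many branches, and $f'$ has bounded variation on each of the remaining branches.
\end{enumerate}

\begin{remark}\label{rem:BV}
If there are finitely many branches, (\ref{c1}) holds, and $f'$ has bounded variation on each branch, then (\ref{c2})--(\ref{c4}) are automatic. In (\ref{c3}), take $\theta=1$ and let $\nu$ be the image under $f$ of the total variation measure of $\log|f'|$. This covers the maps of \cite{Duv20,Duv26b}, for which $f'$ is monotone and bounded on the left branch and Lipschitz on the right one.
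\end{remark}

Examples outside Duvall's class include
\[
x+bx^{1+\gamma},\qquad x+xe^{1-1/x},\qquad x+\frac{x}{1-\log x}\qquad(\mathrm{mod}\ 1),
\]
where $b>0$ is not an integer. The first need not be Markov, the second has infinite order of tangency at $0$, and the third has a derivative that is not H\"older. The conditions allow several neutral points. They also hold for the Gauss, L\"uroth and Farey maps, and for finite-branched piecewise $C^{1+\delta}$ maps with $\inf|f'|>1$. The class is modelled on the one studied by Zweim\"uller \cite{Zwe}, with weaker regularity.

Given a sequence $\g=(g_n)_{n\ge0}$ of maps $g_n\colon[0,1]\to[0,1]$, put
\[
\E_f(\g):=\Big\{x\in[0,1]\colon \liminf_{n\to\infty}|f^nx-g_n(x)|>0\Big\}.
\]
We write $\E_f(y)$ when every $g_n$ is the constant $y$. The following theorem, proved in \S\ref{sec:main}, is our main result.

\begin{thm}\label{thm:main}
If $f$ satisfies conditions (\ref{c1})--(\ref{c4}), then $\E_f(\g)$ is absolute winning for every equicontinuous sequence $\g$.
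\end{thm}

Equicontinuous targets were studied by Lambert, Simmons and Zheng \cite{LSZ} for beta transformations and the Gauss map. Huang, Li, Wang and Yuan \cite{HLWY} treated piecewise $C^{1+\delta}$ uniformly expanding maps under a somewhat stronger hypothesis on $\g$. Neither result covers the Manneville--Pomeau maps.

\begin{cor}\label{cor:main}
If $f$ satisfies conditions (\ref{c1})--(\ref{c4}), then each of the following sets is absolute winning:
\begin{enumerate}[label=(\alph*)]
\item the set of points whose orbit closure misses a given countable set;
\item the set of nonrecurrent points;
\item the set of points with positive lower Lyapunov exponent.
\end{enumerate}
\end{cor}

Part (a) contains the main theorems of \cite{Duv20} and \cite{Duv26b}.

For uniformly expanding maps a H\"older derivative is enough, so one might expect that it could replace bounded variation in (\ref{c4}). We show in \S\ref{sec:example} that it cannot.

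\begin{thm}\label{thm:example}
Let $\omega\colon[0,1]\to[0,\infty)$ be nondecreasing, with $\omega(t)/t\to\infty$ as $t\to0$. There are $r_1\in(0,1)$ and a map $f$ with two increasing $C^\infty$ branches $(0,r_1)$ and $(r_1,1)$, each mapped onto $(0,1)$, such that:
\begin{enumerate}[label=(\alph*)]
\item $f(0)=f(r_1)=0$, $f'(0)=1$, $f'>1$ on both branches, and the right branch is affine;
\item $f$ is $C^1$ on $[0,r_1)$, and $|f'(x)-f'(y)|\le C\omega(|x-y|)$ there, for some constant $C$;
\item $\E_f(0)$ is not $(\alpha,\beta)$-winning for any $\alpha\in(0,1)$ and $\beta\in(0,\frac13]$.
\end{enumerate}
In particular, $\E_f(0)$ is not winning for Schmidt's game.
\end{thm}

\begin{remark}
With $\omega(t)=t\log(e/t)$, the branches of this map are $C^{1+\delta}$ for every $\delta<1$. The map satisfies (\ref{c1})--(\ref{c3}), and also every hypothesis of \cite{Duv20} other than \eqref{eq:power}.

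Together the two theorems give an exact threshold. Let $\omega$ be a concave modulus of continuity, and consider the finite-branched maps satisfying (\ref{c1}) whose derivative has modulus $O(\omega)$ on each branch. Then $\E_f(0)$ is winning for all of these maps if and only if $\omega(t)=O(t)$.
\end{remark}

Expansion can also fail because of a critical point. Ji \cite{Ji26a} proved absolute winning, for fixed targets, for rational maps that are backward contracting and expanding away from critical points, and gave an analogue for smooth interval maps. In \S\ref{sec:quadratic} we combine our method with Lyubich's decay of geometry \cite{Lyu} to treat the real quadratic family. We assume neither backward contraction nor any growth of derivatives along the critical orbit.

\begin{thm}\label{thm:quadratic}
Let $f(x)=ax(1-x)$ with $0<a\le4$. If $f$ is at most finitely renormalizable and all of its periodic points in $[0,1]$ are hyperbolic repelling, then $\E_f(\g)$ is absolute winning for every equicontinuous sequence $\g$.
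\end{thm}

\section{Method of proof}\label{sec:method}

We separate the game from the dynamics by means of the following set function.

\begin{defn}[Framed covers and their cost]\label{def:cost}
A \emph{framed cover} of $A\subset[0,1]$ is a countable indexed family of pairs $(H_i,P_i)$ of nondegenerate intervals of $\mathbb{R}$ such that $H_i\subset P_i$, $|P_i|\le1$ and $A\subset\bigcup_iH_i$. We call $H_i$ a \emph{hole} and $P_i$ its \emph{frame}. For $s>0$, the \emph{$s$-cost} of the cover is
\[
\sup_{z\in\mathbb{R},\ r>0}\ \sum_{i\colon z\in P_i,\ r<|P_i|\le2r}\bigg(\frac{|H_i|}{|P_i|}\bigg)^s .
\]
We denote by $\|A\|_s$ the infimum of the $s$-costs of the framed covers of $A$.
\end{defn}

The function $\|\cdot\|_s$ is monotone and countably subadditive. It vanishes on points, hence on countable sets. In \S\ref{sec:Schmidt} we show that a set is absolute winning if $\|\cdot\|_s$ vanishes on its complement for all $s>0$.

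As in \cite{Duv20}, we pass from $f$ to a uniformly expanding induced map $F$. In our setting $F$ need not be Markov, and condition (\ref{c3}) gives no uniform bound on the distortion of its iterates. The main idea is to let Alice steer the outcome away from the places where distortion builds up. At the $k$-th exponential scale, a finite measure can be heavy on only polynomially many intervals, and avoiding all of these has small cost. This leads to the following result, proved in \S\ref{sec:F}; the notation is explained in \S\ref{sec:notation}.

\begin{thm}\label{thm:F}
Suppose that $F$ satisfies (\ref{c1})--(\ref{c3}) and that $|F'|\ge\lambda>1$ on all branches. Let $Y\subset[0,1]$ be finite and let $s,\eta>0$. Then there are $\epsilon>0$, $D\ge1$ and $K\subset X$ with $\|[0,1]\setminus K\|_s<\eta$ such that, for all $x\in K$ and $n\ge0$:
\begin{enumerate}[label=(\alph*)]
\item $\dist(F^nx,Y)>\epsilon$;
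\item $F^n$ has distortion at most $D$ on $J_n(x)$;
\item $F^nJ_n(x)\supset[F^nx-\epsilon,F^nx+\epsilon]$.
\end{enumerate}
\end{thm}

Along the orbits of $K$ the original map behaves like a smooth uniformly expanding map, and moving targets are then easy to avoid. The order of these steps, first avoiding the points where expansion fails and then the target, follows \cite{Duv26b,Ji26a}.

\section{Schmidt's Game}\label{sec:Schmidt}

Fix $S\subset[0,1]$ and $\alpha,\beta\in(0,1)$. In Schmidt's game \cite{Sch}, Bob starts with a nondegenerate closed interval $B_1\subset[0,1]$. Alice answers $B_n$ with a closed interval $A_n\subset B_n$ of length $\alpha|B_n|$, and Bob answers $A_n$ with a closed interval $B_{n+1}\subset A_n$ of length $\beta|A_n|$. The set $S$ is \emph{$(\alpha,\beta)$-winning} if Alice can force $\bigcap B_n$ to meet $S$. It is \emph{winning} if, for some $\alpha$, this holds for every $\beta$. If the prescribed lengths are only lower bounds, one obtains the notion of a \emph{strong winning} set \cite{McM}.

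McMullen's absolute game \cite{McM} has one parameter $\beta\in(0,\frac13)$. Alice answers $B_n$ by deleting a closed interval $A_n$ of length at most $\beta|B_n|$. Bob then chooses a closed interval $B_{n+1}\subset B_n\setminus A_n$ of length at least $\beta|B_n|$. The set $S$ is \emph{absolute winning} if, for every $\beta$, Alice can force $\bigcap B_n$ to meet $S$.

\begin{thm}[\cite{Sch,McM}]\label{thm:games}
An absolute winning set is strong winning and winning, and so has full Hausdorff dimension. Countable intersections and co-countable subsets of absolute winning sets are absolute winning.
\end{thm}

The next criterion is a variant of the potential game of Fishman, Simmons and Urba\'nski \cite[Appendix C]{FSU}. We include a direct proof.

\begin{prop}[A criterion for absolute winning]\label{prop:game}
If $\|[0,1]\setminus S\|_s=0$ for every $s>0$, then $S$ is absolute winning.
\end{prop}

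\begin{proof}
Let $\beta$ and $B_1$ be given. Define $s>0$ by $\beta^{-2s}=\frac32$ and put $\Phi_0:=(\beta/2)^s$. Choose $\eta>0$ so small that
\[
5\eta\,|B_1|^{-s}\big\lceil\log_2(1/|B_1|)\big\rceil\le\Phi_0,\qquad
5\eta\big\lceil2\log_2(1/\beta)\big\rceil\le\Phi_0/6 .
\]
Take a framed cover $(H_i,P_i)$ of $[0,1]\setminus S$ with $s$-cost at most $\eta$, and write $w_i:=(|H_i|/|P_i|)^s$.

Let $B$ be an interval and let $r\ge|B|$. The frames that meet $B$ and satisfy $r<|P_i|\le2r$ all lie in one interval of length $5r$. Integrating $\sum w_i1_{P_i}\le\eta$ over that interval shows that their weights $w_i$ sum to at most $5\eta$. Hence for $b\ge|B|$,
\begin{equation}\label{eq:scales}
\sum_{i\colon P_i\cap B\ne\emptyset,\ |B|<|P_i|\le b}w_i\le5\eta\big\lceil\log_2(b/|B|)\big\rceil .
\end{equation}
Define
\[
\Phi(B):=\sum_{i\colon H_i\cap B\ne\emptyset,\ |P_i|>|B|}\bigg(\frac{|H_i|}{|B|}\bigg)^s .
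\]
By \eqref{eq:scales} with $b=1$ we have $\Phi(B_1)\le\Phi_0$.

Suppose Bob has played $B$ and $\Phi(B)\le\Phi_0$. Each hole counted in $\Phi(B)$ has length at most $\beta|B|/2$. For each such hole, place the mass $(|H_i|/|B|)^s$ at some point of $H_i\cap B$. Let $z\in B$ be a median of the resulting measure. Alice deletes the points of $B$ within $\beta|B|/2$ of $z$. Bob's reply lies on one side of the deleted interval, and it can meet only those counted holes whose mass was placed strictly on that side of $z$. These holes carry mass at most $\Phi_0/2$.

On her next turn Alice deletes an interval about the midpoint of Bob's interval. His reply $B'$ satisfies $\beta^2|B|\le|B'|\le|B|/2$. Splitting $\Phi(B')$ according to whether $|P_i|>|B|$, and using \eqref{eq:scales}, we get
\[
\Phi(B')\le\beta^{-2s}\bigg(\frac{\Phi_0}2+\frac{\Phi_0}6\bigg)=\Phi_0 .
\]
Thus Alice can keep $\Phi(B_n)\le\Phi_0$ for all odd $n$, while the $B_n$ shrink to a point. If that point lay in a hole $H_i$, then $\Phi(B_n)\ge(|H_i|/|B_n|)^s$ for large $n$, which tends to infinity. So the point lies in $S$.
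\end{proof}

\section{Proofs of Preliminary Results}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}
The length of an interval $I$ is $|I|$. The \emph{distortion} of a $C^1$ map $h$ on $I$ is $\sup_{x,y\in I}|h'(x)|/|h'(y)|$.

Let $F$ satisfy (\ref{c1}). A \emph{basic interval of generation $n\ge1$} is a nonempty set
\[
Z_0\cap F^{-1}Z_1\cap\dots\cap F^{-(n-1)}Z_{n-1},
\]
where the $Z_i$ are branches of $F$. It is an open interval on which $F^n$ is a $C^1$ diffeomorphism onto its image. The basic interval of generation $0$ is $(0,1)$. We write $G_n$ for the collection of basic intervals of generation $n$, and we regard the generation as part of the data of a basic interval. The members of $G_n$ are pairwise disjoint, and each is contained in one member of every earlier generation.

We denote by $X$ the set of points all of whose $F$-iterates lie in branches. It is co-countable because $F$ is countable-to-one. For $x\in X$, the member of $G_n$ containing $x$ is $J_n(x)$.

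\subsection{Technical results}

\begin{defn}[Tame sets]\label{def:tame}
Let $f$ be a self-map of $[0,1]$, or a self-map of $\mathbb{R}$ with $f[0,1]\subset[0,1]$. A set $K\subset[0,1]$ is \emph{tame} for $f$ if there are $\delta>0$, $D\ge1$ and $\sigma\in(0,1)$ with the following properties. For all $x\in K$ and $n\ge0$ the derivative $(f^n)'(x)$ exists and is nonzero, and with $\rho_n(x):=\delta/|(f^n)'(x)|$ we have:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $f^n$ is $C^1$, with distortion at most $D$, on $(x-\rho_n(x),x+\rho_n(x))$;
\item\label{T2} $\rho_{n+k}(x)\le D\sigma^k\rho_n(x)$ for all $k\ge0$.
\end{enumerate}
\end{defn}

The next lemma adapts the counting of inverse branches in \cite{Wu,Ji26a} to moving targets.

\begin{lem}[Moving targets on a tame set]\label{lem:tame}
If $K$ is tame and $\g$ is equicontinuous, then $\|K\setminus\E_f(\g)\|_s=0$ for every $s>0$.
\end{lem}

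\begin{proof}
Let $\epsilon>0$ be so small that $\epsilon':=3D^2\epsilon/\delta<\frac14$. By \ref{T2} we have $\rho_n\le D\delta\sigma^n$ on $K$. Choose $n_0$ so that $D\delta\sigma^{n_0}\le1$ and so that $|g_n(x)-g_n(y)|<\epsilon$ for all $n$ whenever $|x-y|\le D\delta\sigma^{n_0}$. Then $K\setminus\E_f(\g)$ is covered by the sets
\[
K_n:=\{x\in K\colon|f^nx-g_n(x)|<\epsilon\},\qquad n\ge n_0 .
\]
For $x\in K_n$, let $H_n(x)\subset P_n(x)$ be the open intervals centred at $x$ with radii $\epsilon'\rho_n(x)$ and $\rho_n(x)/4$. Choose a maximal set $S_n\subset K_n$ for which the intervals $P_n(x)$, $x\in S_n$, are pairwise disjoint. This set is countable.

We first check that the holes $H_n(x)$, $x\in S_n$, cover $K_n$. Given $y\in K_n$, there is $x\in S_n$ with $P_n(x)\cap P_n(y)\ne\emptyset$. Then $|x-y|<\rho:=\max\{\rho_n(x),\rho_n(y)\}$. Apply \ref{T1} at whichever of $x,y$ realizes this maximum. We obtain $\rho\le D\rho_n(x)$ and
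\[
\frac{\delta}{D\rho}\,|x-y|\le|f^nx-f^ny|<3\epsilon .
\]
Hence $|x-y|<\epsilon'\rho_n(x)$, as required.

Next we bound the cost of the framed cover $(H_n(x),P_n(x))$, where $n\ge n_0$ and $x\in S_n$. Suppose that two frames $P_n(x)$ and $P_{n'}(y)$, with $n\le n'$, contain a point $z$ and have lengths in $(r,2r]$. Then $\frac12<\rho_{n'}(y)/\rho_n(x)<2$, so $|x-y|<\rho_n(x)$. By \ref{T2} and \ref{T1},
\[
\tfrac12\rho_n(x)<\rho_{n'}(y)\le D\sigma^{n'-n}\rho_n(y)\le D^2\sigma^{n'-n}\rho_n(x).
\]
So at most $M:=1+\log(2D^2)/\log(1/\sigma)$ values of $n$ occur, and each contributes at most one frame containing $z$. The cost is at most $M(4\epsilon')^s$, which tends to $0$ with $\epsilon$.
\end{proof}

\begin{cor}\label{cor:criterion}
Suppose that for all $s,\eta>0$ there is a tame set $K$ with $\|[0,1]\setminus K\|_s<\eta$. Then $\E_f(\g)$ is absolute winning for every equicontinuous $\g$. So is the set of points with positive lower Lyapunov exponent.
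\end{cor}

\begin{proof}
By subadditivity and Lemma \ref{lem:tame}, $\|[0,1]\setminus\E_f(\g)\|_s<\eta$ for all $s$ and $\eta$. By \ref{T2}, every point of a tame set satisfies $\liminf_n\frac1n\log|(f^n)'(x)|>0$. Both assertions now follow from Proposition \ref{prop:game}.
\end{proof}

The last lemma of this section substitutes for the Markov property. Counting of this kind goes back to Hofbauer \cite{Hof}.

\begin{lem}[Few basic intervals have short images]\label{lem:short}
Let $F$ satisfy (\ref{c1}) and (\ref{c2}), and let $N\ge1$. There is $\delta\in(0,1]$ with the following property. Call $J\in G_n$ \emph{short} if $|F^nJ|<\delta$, and \emph{long} otherwise. Then for every $P\in G_j$ and $l\ge0$ there are at most $2^{\lceil l/N\rceil}$ chains
\[
P=J^0\supset J^1\supset\dots\supset J^l,\qquad J^i\in G_{j+i},
\]
in which $J^1,\dots,J^l$ are all short.
\end{lem}

\begin{proof}
Among pairwise disjoint open intervals, at most two can meet a given open interval without being contained in it.

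The image of a member of $G_{n+1}$ under $F^{n+1}$ has the form $F(F^nJ\cap Z)$, where $J\in G_n$ and $Z$ is a branch meeting $F^nJ$. For a given interval $F^nJ$, this image equals $F(Z)$ for all but at most two such $Z$. By (\ref{c2}) and induction, each generation has only finitely many distinct images. Choose $\delta$ so that all basic intervals of generation at most $N$ are long.

Now let $J\in G_n$ and $1\le k\le N$. A member $J'\subset J$ of $G_{n+k}$ is determined by the interval $Q\in G_k$ for which $F^nJ'=F^nJ\cap Q$. If $Q\subset F^nJ$, then $F^{n+k}J'=F^kQ$, so $J'$ is long. Thus at most two such $J'$ are short. The lemma follows on dividing the chain into $\lceil l/N\rceil$ blocks of at most $N$ steps.
\end{proof}

\section{Proof that distortion can be avoided (Theorem \ref{thm:F})}\label{sec:F}

\subsection{Initial steps}
Let $\nu$ and $\theta$ be as in condition (\ref{c3}) for $F$. Enlarge $Y$ so that it contains $0$, $1$ and the endpoints of the images of all branches. By (\ref{c2}) it remains finite. Fix $N$ with
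\begin{equation}\label{eq:N}
2^{1/N}\lambda^{-s}<1,
\end{equation}
and take $\delta$ from Lemma \ref{lem:short}. Let $m\ge1$ be an integer so large that $\epsilon:=\lambda^{-m}\le\delta$. Asymptotic notation in this section refers to $m\to\infty$, with all the preceding data fixed.

For $k\ge1$ define the set of heavy points at scale $\lambda^{-k}$ by
\[
T_k:=\big\{z\in[0,1]\colon\nu\big([z-\lambda^{-k},z+\lambda^{-k}]\big)>k^{-2/\theta}\big\}.
\]
A subset of $T_k$ whose points are more than $2\lambda^{-k}$ apart has at most $\nu([0,1])k^{2/\theta}$ elements. Taking a maximal such subset, we cover $T_k$ by at most that many closed intervals of length $4\lambda^{-k}$.

Let $\mathcal U$ consist of these intervals for all $k\ge m$, together with the intervals $[y-\epsilon,y+\epsilon]$ for $y\in Y$. Then
\begin{equation}\label{eq:sumU}
\sum_{U\in\mathcal U}|U|^s=O\big(m^{2/\theta}\lambda^{-sm}\big).
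\end{equation}
Let $\Omega$ be the union of the members of $\mathcal U$, and put
\[
K:=\{x\in X\colon F^nx\notin\Omega\text{ for all }n\ge0\}.
\]
Finally, define
\[
a_k:=\sup_z\nu\big([z-\lambda^{-k},z+\lambda^{-k}]\big)^\theta,\qquad
D:=\exp\bigg(2+\sum_{k=0}^{m-1}a_k\bigg).
\]
Since $\nu$ is finite and nonatomic, $a_k\to0$. Therefore
\begin{equation}\label{eq:D}
D=e^{o(m)}.
\end{equation}

\begin{lem}\label{lem:good}
Let $x\in X$ and $n\ge0$, and suppose that $F^ix\notin\Omega$ for $0\le i<n$. Then $F^n$ has distortion at most $D$ on $J_n(x)$. If also $F^nx\notin\Omega$, then $F^nJ_n(x)\supset[F^nx-\epsilon,F^nx+\epsilon]$.
\end{lem}

\begin{proof}
By (\ref{c3}) and the chain rule, the logarithm of the distortion is at most
\[
\sum_{k=0}^{n-1}\nu\big(F^{n-k}J_n(x)\big)^\theta .
\]
The interval $F^{n-k}J_n(x)$ contains $F^{n-k}x$ and has length at most $\lambda^{-k}$. So the $k$-th term is at most $a_k$. If $k\ge m$, then $F^{n-k}x\notin T_k$, and the term is at most $k^{-2}$. The sum is therefore at most $\log D$.

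We prove the second assertion by induction on $n$. It holds for $n=0$ because $0,1\in Y$. For $n\ge1$, let $Z$ be the branch containing $F^{n-1}x$. The interval $[F^nx-\epsilon,F^nx+\epsilon]$ meets $F(Z)$ and contains neither of its endpoints, so it lies in $F(Z)$. Its preimage in $Z$ lies within $\epsilon$ of $F^{n-1}x$, hence in $F^{n-1}J_{n-1}(x)$ by the induction hypothesis. Since $F^nJ_n(x)=F(F^{n-1}J_{n-1}(x)\cap Z)$, the assertion follows.
\end{proof}

Thus $K$ has properties (a)--(c) of Theorem \ref{thm:F}. As $X$ is co-countable, it remains to prove that $\|X\setminus K\|_s\to0$ as $m\to\infty$.

\subsection{Construction of the cover}
Call $P\in G_j$ \emph{admissible} if $F^j$ has distortion at most $D$ on $P$ and $|F^jP|\ge\epsilon$. Consider all choices of the following data:
\begin{enumerate}[label=(\roman*)]
\item an admissible $P\in G_j$, for any $j\ge0$;
\item an integer $0\le l\le m$, where we require $l=m$ if $P$ is short;
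\item a chain $P=J^0\supset\dots\supset J^l$ with $J^i\in G_{j+i}$ and with $J^1,\dots,J^l$ short;
\item an interval $U\in\mathcal U$ for which $H:=J^l\cap F^{-(j+l)}U$ is nonempty.
\end{enumerate}
The set $H$ is a nondegenerate interval, because $F^{j+l}J^l$ is open. Each choice contributes the hole $H$ with frame $P$.

\begin{claim}
These holes cover $X\setminus K$.
\end{claim}

Let $x\in X\setminus K$. Let $n$ be least with $F^nx\in\Omega$, say $F^nx\in U\in\mathcal U$. By Lemma \ref{lem:good}, $F^j$ has distortion at most $D$ on $J_j(x)$ for every $j\le n$.

If $J_j(x)$ is long for some $j$ with $\max\{0,n-m\}\le j\le n$, take the largest such $j$. Then $J_j(x)$ is admissible because $\delta\ge\epsilon$. Otherwise $n>m$, since $J_0(x)$ is long, and we take $j=n-m$. Then $j<n$, so $J_j(x)$ is admissible by the second part of Lemma \ref{lem:good}. In both cases the chain $J_j(x)\supset\dots\supset J_n(x)$ and the interval $U$ satisfy (i)--(iv), and the resulting hole contains $x$. This proves the claim.

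\subsection{The cost of the cover}
For a hole $H$ with frame $P\in G_j$ we have
\[
\frac{|H|}{|P|}\le D\,\frac{|F^jH|}{|F^jP|}\le D\,\frac{\lambda^{-l}|U|}{|F^jP|}\le\frac{D|U|}{\delta}.
\]
The last inequality is clear if $P$ is long. If $P$ is short, it holds because $\lambda^{-l}=\epsilon\le|F^jP|$ and $\delta\le1$. By Lemma \ref{lem:short}, the holes with a given frame $P$ therefore satisfy
\begin{equation}\label{eq:perframe}
\sum_H\bigg(\frac{|H|}{|P|}\bigg)^s\le(m+1)\,2^{1+m/N}\bigg(\frac D\delta\bigg)^s\sum_{U\in\mathcal U}|U|^s .
\end{equation}

Now suppose that admissible intervals $P\in G_j$ and $P'\in G_{j'}$, with $j\le j'$, contain a point $z$ and have lengths in $(r,2r]$. Then $P'\subset P$, and
\[
\frac12<\frac{|P'|}{|P|}\le D\,\frac{|F^jP'|}{|F^jP|}\le D\lambda^{m-(j'-j)} .
\]
At most one basic interval of each generation contains $z$. So there are at most $1+m+\log_\lambda(2D)$ such frames.

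Multiplying this number by \eqref{eq:perframe}, and using \eqref{eq:sumU} and \eqref{eq:D}, we find that
\[
\|X\setminus K\|_s\le\big(2^{1/N}\lambda^{-s}\big)^me^{o(m)} .
\]
By \eqref{eq:N} this is less than $\eta$ for large $m$, which proves Theorem \ref{thm:F}. \qed

\section{Proof that $\E_f(\g)$ is absolute winning (Theorem \ref{thm:main})}\label{sec:main}

\subsection{Neutral branches}
Let $Z$ be one of the finitely many branches on which the bound $|f'|\ge\lambda_0$ fails. Since $f'$ has bounded variation on $Z$, both $f$ and $f'$ have finite one-sided limits at the endpoints of $Z$. Call $(a,Z)$ a \emph{neutral end} if $a$ is an endpoint of such a branch $Z$ and $|f'(x)|\to1$ as $x\to a$ in $Z$.

For each neutral end, let $W\subset\widehat W$ be the open intervals of lengths $w$ and $2w$ that have endpoint $a$ and lie on the side of $Z$. We call $a$ the \emph{base} of $W$. Take the common parameter $w>0$ so small that:
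\begin{itemize}
\item the intervals $\widehat W$ are pairwise disjoint and lie in their branches;
\item $|f'|\le2$ on each $\widehat W$;
\item in the finite set formed by the bases and the corresponding one-sided limits of $f$, distinct points are more than $3w$ apart.
\end{itemize}
Cut each $W$ off from its branch and regard it as a branch in its own right, called \emph{neutral}. Conditions (\ref{c1})--(\ref{c3}) still hold. There is $\lambda>1$ with $|f'|\ge\lambda$ on every branch that is not neutral.

Suppose that $W$ and $W'$ are neutral branches with bases $a$ and $a'$, and that $f(W)$ meets $W'$. The interval $f(W)$ has length in $(w,2w]$. By the choice of $w$, the one-sided limit of $f$ at $a$ is $a'$, and so
\begin{equation}\label{eq:covers}
f(W)\supset W' .
\end{equation}
For $0<t\le w$, let $\kappa(t)$ be the minimum, over all neutral branches, of the integral of $|f'|-1$ over the subinterval of length $t$ adjacent to the base. The function $\kappa$ is positive and increasing, and
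\begin{equation}\label{eq:escape}
|fx-a'|\ge|x-a|+\kappa(|x-a|)\qquad\text{for }x\in W\cap f^{-1}W' .
\end{equation}
So if a point of a neutral branch is at distance at least $t$ from its base, then its orbit leaves the union of the neutral branches within $1+w/\kappa(t)$ steps. Until then, its distance from the base of the current branch is at least $t$.

\subsection{The induced map}
We use a jump transformation. Its branches are the nonempty sets
\begin{equation}\label{eq:branch}
Z_0\cap f^{-1}Z_1\cap\dots\cap f^{-t}Z_t,\qquad t\ge0,
\end{equation}
where $Z_0,\dots,Z_{t-1}$ are neutral branches and $Z_t$ is a branch that is not neutral. On this set put $\tau:=t+1$ and $F:=f^{t+1}$. The sets \eqref{eq:branch} are disjoint open intervals. By \eqref{eq:escape} they contain every point whose $f$-orbit stays in the branches of $f$, so their union is co-countable. Put $F:=0$ elsewhere. If there are no neutral ends, then $F=f$ on every branch.

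\begin{lem}\label{lem:induced}
The map $F$ satisfies (\ref{c1})--(\ref{c3}), and $|F'|\ge\lambda$ on all of its branches.
\end{lem}

\begin{proof}
Condition (\ref{c1}) and the bound on $|F'|$ follow from the chain rule.

The image of \eqref{eq:branch} under $F$ is $f(Z_0)$ if $t=0$. If $t\ge1$, it is $f(f(Z_{t-1})\cap Z_t)$ by \eqref{eq:covers}. There are finitely many choices of $Z_{t-1}$, and for each of them this image equals $f(Z_t)$ for all but at most two $Z_t$. This gives (\ref{c2}).

For (\ref{c3}) we use Denjoy's device of summing the variation over disjoint intervals. Let $\nu_0$ be the total variation measure of $\log|f'|$ on the union of the neutral branches. It is finite by (\ref{c4}), and it is nonatomic because $f'$ is continuous there. Since $F$ is countable-to-one, $\nu_1:=\nu_0\circ F^{-1}$ is also finite and nonatomic.

Let $x<y$ lie in the branch \eqref{eq:branch} and put $I:=F[x,y]$. For $0\le i<t$, the interval $f^i[x,y]$ lies in a branch of $F$ on which $\tau=t+1-i$. These intervals are therefore pairwise disjoint, and $F$ maps each of them onto $I$. Using (\ref{c3}) for $f$ at the last step, we obtain
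\[
\bigg|\log\frac{F'(x)}{F'(y)}\bigg|\le\sum_{i=0}^{t-1}\nu_0\big(f^i[x,y]\big)+\nu(I)^\theta\le\nu_1(I)+\nu(I)^\theta .
\]
Since $\nu_1$ is finite and $\theta\le1$, condition (\ref{c3}) holds for $F$ with the same $\theta$ and a suitable multiple of $\nu+\nu_1$.
\end{proof}

\subsection{Conclusion}
Let $s,\eta>0$. Apply Theorem \ref{thm:F} to $F$, with $Y$ the set of bases, to obtain $K$, $\epsilon$ and $D$. Decreasing $\epsilon$ preserves the conclusions, so we may assume $\epsilon<w$. By Corollary \ref{cor:criterion}, it suffices to show that $K$ is tame for $f$.

By \eqref{eq:escape} and Theorem \ref{thm:F}(a), there is an integer $L$ such that $\tau(F^jx)\le L$ for all $x\in K$ and $j\ge0$. Hence, among any $L$ consecutive points of the $f$-orbit of $x\in K$, at least one lies in a branch that is not neutral. So $|(f^k)'(f^nx)|\ge\lambda^{\lfloor k/L\rfloor}$, which gives \ref{T2}.

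For \ref{T1}, fix $x\in K$ and $n\ge0$. Write
\[
n=\tau(x)+\dots+\tau(F^{j-1}x)+i,\qquad 0\le i<\tau(F^jx).
\]
Put $y:=F^jx$, and let $I$ be the open interval of radius $2^{-L}\epsilon$ about $y$. For $0\le h<i$, the point $f^hy$ lies in some neutral branch $W$, at distance at least $\epsilon$ from its base. By induction on $h$, the interval $f^hI$ lies within $2^{h-L}\epsilon$ of $f^hy$, and hence in $\widehat W$. Thus $f^i$ is $C^1$ on $I$, with $1\le|(f^i)'|\le2^L$.

By Theorem \ref{thm:F}(b), the map $f^n=f^i\circ F^j$ is $C^1$ with distortion at most $2^LD$ on $J_j(x)\cap F^{-j}I$. By parts (b) and (c), this set contains the open interval about $x$ of radius
\[
\frac{2^{-L}\epsilon}{D\,|(F^j)'(x)|}\ge\frac{2^{-L}\epsilon/D}{|(f^n)'(x)|}.
\]
This is \ref{T1} with $\delta=2^{-L}\epsilon/D$, and Theorem \ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
The orbit closure of $x$ misses $y$ if and only if $x\in\E_f(y)$ and $x$ lies outside the countable set $\bigcup_{n\ge0}f^{-n}(y)$. So (a) follows from Theorems \ref{thm:main} and \ref{thm:games}. For (b), take $g_n(x)=x$. Part (c) follows from Corollary \ref{cor:criterion}, whose hypothesis we have just verified.
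\end{proof}

\section{Proof that $\E_f(0)$ need not be winning (Theorem \ref{thm:example})}\label{sec:example}

We build a map for which nearly all of each fundamental domain near $0$ is carried affinely to a much smaller neighbourhood of $0$. Alice is then unable to keep Bob out of these parts.

\subsection{Construction of the map}
Choose a nondecreasing function $t_*\colon(0,1]\to(0,1]$ such that
\begin{equation}\label{eq:omega}
\omega(t)\ge t/r^3\qquad\text{for }0<t\le t_*(r).
\end{equation}
Choose a strictly increasing $\psi\in C^\infty[0,1]$ with $\psi(0)=0$ and $\psi\le t_*$ on $(0,1]$. For example, take $\psi(r)=\sum_{k\ge2}2^{-k}t_*(1/k)\,E(r-1/k)$, where $E(u)=e^{-1/u}$ for $u>0$ and $E(u)=0$ otherwise. Put
\[
v(r):=r^2(1+r)\psi(r).
\]

Let $r_1\in(0,\frac12)$ be small; in particular we require $v'\le\frac12$ on $[0,r_1]$. In \eqref{eq:steps} and \eqref{eq:bn} below, $C$ denotes constants independent of $n$ and of $r_1$. Define $\ell_n:=v(r_n)$ and $r_{n+1}:=r_n-\ell_n$. Then $x-v(x)$ is increasing on $[0,r_1]$, $r_n\searrow0$, and
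\begin{equation}\label{eq:ratios}
r_n/2\le r_{n+1}\le r_n,\qquad \ell_n/2\le\ell_{n+1}\le\ell_n .
\end{equation}
Divide $I_n:=[r_{n+1},r_n]$ into a closed left part $M_n$ and a closed right part $R_n$ with
\[
|M_n|=r_n^2\psi(r_n),\qquad|R_n|=r_n^3\psi(r_n).
\]
Note that $r_n\ell_n/2\le|R_n|\le r_n\ell_n$.

The slope of $f$ on $M_n$ will be $a_n:=\psi(r_{n-1})/\psi(r_n)>1$ for $n\ge2$, and we set $a_0:=a_1:=a_2$. For $n\ge2$ we have $a_n=\Lambda(r_{n-1})$, where
\[
\frac1{\Lambda(r)}=\frac{\psi(r-v(r))}{\psi(r)}=1-r^2(1+r)\int_0^1\psi'\big(r-uv(r)\big)\,du .
\]
The last expression shows that $\Lambda$ is smooth up to $r=0$, with $\Lambda(0)=1$ and $\Lambda'(0)=0$. Hence $a_n\to1$ and, by \eqref{eq:ratios},
\begin{equation}\label{eq:steps}
|a_{n-1}-a_n|\le Cr_n\ell_n .
\end{equation}

For $n\ge2$ we want $f(I_n)=I_{n-1}$. This requires the mean slope on $R_n$ to be
\[
\bar a_n:=\frac{\ell_{n-1}-a_n|M_n|}{|R_n|}
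=a_n+a_n\,\frac{(r_{n-1}^3-r_n^3)+(r_{n-1}^2-r_n^2)}{r_n^3}.
\]
Since $r_{n-1}-r_n=\ell_{n-1}$, the difference $\bar a_n-a_n$ lies between $2\ell_n/r_n^2$ and a constant multiple of $\ell_n/r_n^2$. In view of \eqref{eq:steps}, if $r_1$ is small then
\begin{equation}\label{eq:bn}
0<b_n:=\bar a_n-\tfrac12(a_n+a_{n-1})\le C\ell_n/r_n^2\qquad(n\ge2).
\end{equation}
Define $b_1$ by $a_1\ell_1+b_1|R_1|=1-r_1$. It is positive for small $r_1$.

Fix a nondecreasing $C^\infty$ function $\chi\colon[0,1]\to[0,1]$ that equals $0$ near $0$, equals $1$ near $1$, and has integral $\frac12$. Let $u\in[0,1]$ be the increasing affine coordinate on $R_n$. For $n\ge1$ put
\[
h:=\begin{cases}
a_n&\text{on }M_n,\\
a_n+(a_{n-1}-a_n)\chi(u)+b_n\chi'(u)&\text{on }R_n,
\end{cases}
\]
and put $h(0):=1$. Then $h$ is $C^\infty$ and greater than $1$ on $(0,r_1]$. It is continuous at $0$ because $a_n\to1$ and $b_n=O(\psi(r_n))\to0$. Define
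\[
f(x):=\begin{cases}
\int_0^xh&\text{if }0\le x<r_1,\\
(x-r_1)/(1-r_1)&\text{if }r_1\le x\le1 .
\end{cases}
\]
The integral of $h$ over $I_n$ is $\ell_{n-1}$ for $n\ge2$, and $1-r_1$ for $n=1$. So $f(r_n)=r_{n-1}$ for $n\ge2$, and part (a) of the theorem holds.

To check (b), write $h=h_1+h_2$, where $h_2=b_n\chi'(u)$ on $R_n$ for $n\ge2$ and $h_2=0$ elsewhere. By \eqref{eq:steps} the function $h_1$ is Lipschitz, so it has modulus $O(\omega)$. By \eqref{eq:bn} the Lipschitz constant of $h_2$ on $R_n$ is $O(r_n^{-3})$. Since $|R_n|\le t_*(r_n)$, inequality \eqref{eq:omega} shows that $h_2$ has modulus $O(\omega)$ on $R_n$, uniformly in $n$. Finally, $h_2$ vanishes off the interiors of the $R_n$ and $\omega$ is nondecreasing, so the same bound holds on $[0,r_1]$ with twice the constant.

For $n\ge2$ the map $f$ sends $M_n$ affinely onto the initial segment of $M_{n-1}$ of length $r_n^2\psi(r_{n-1})$. It sends $M_1$ affinely onto an initial segment of $[r_1,1]$. It follows that
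\begin{equation}\label{eq:affine}
f^{n+1}\text{ maps }M_n\text{ affinely onto }[0,\xi r_n^2],\qquad\text{where }\xi:=\frac{a_1\psi(r_1)}{1-r_1}.
\end{equation}
We take $r_1$ small enough that $\xi\le1$.

\subsection{Bob's strategy}
Fix $\alpha\in(0,1)$ and $\beta\in(0,\frac13]$, and put $c:=\alpha^2\beta^2/2$. Choose $N_0$ so that
\[
r_{N_0}\le\alpha^2\beta/12\qquad\text{and}\qquad v(x)\le cx\ \text{ on }[0,r_{N_0}].
\]
Call a closed interval $B\subset[0,r_1]$ \emph{wide} if $|B|\ge v(\max B)$. Say that Bob's interval is \emph{in position $N$ at time $p$} if $f^p$ maps it affinely onto a wide subinterval of $[0,r_N]$. Bob opens with $[0,r_{N_0}]$, which is in position $N_0$ at time $0$. Let $x_\infty$ denote the outcome of the game.

\begin{claim}
From position $N\ge N_0$ at time $p$, Bob can play so that either $f^px_\infty=0$, or he reaches position $N+1$ at a time $p'>p$.
\end{claim}

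Affine maps preserve the rules of the game, so we may replace all later moves by their images under $f^p$. Bob plays arbitrarily as long as his latest interval is wide. If this goes on forever, then $v(f^px_\infty)=0$, and so $f^px_\infty=0$.

Otherwise let $B$ be his first interval that is not wide, and put $x:=\max B$. His preceding interval was wide and $v$ is increasing, so
\[
\alpha\beta\,v(x)\le|B|<v(x).
\]
Let $n\ge N$ satisfy $r_{n+1}<x\le r_n$. Then $\min B>x-v(x)>r_{n+2}$, so $B\subset I_{n+1}\cup I_n$. Also $v(x)\ge\ell_{n+1}\ge\ell_n/2$. Therefore Alice's reply $A\subset B$ satisfies
\[
|A|\ge\tfrac12\alpha^2\beta\,\ell_n\ge6r_n\ell_n\ge3\big(|R_n|+|R_{n+1}|\big).
\]
It follows that $|A\cap M_k|\ge|A|/3$ for some $k\in\{n,n+1\}$. Since $\beta\le\frac13$, Bob can play an interval $B^*\subset A\cap M_k$. Its length is $\beta|A|\ge c\ell_n\ge c|M_k|$.

By \eqref{eq:affine}, $f^{k+1}$ maps $B^*$ affinely onto a subinterval of $[0,\xi r_k^2]$ of length at least $c\xi r_k^2\ge v(\xi r_k^2)$. This subinterval is wide. It lies in $[0,r_{N+1}]$ because $\xi r_k^2\le r_N/2\le r_{N+1}$. This proves the claim, with $p'=p+k+1$.

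Applying the claim repeatedly, Bob ensures that the orbit of $x_\infty$ either lands on the fixed point $0$ or visits the intervals $[0,r_N]$, $N\ge N_0$, at increasing times. In both cases $x_\infty\notin\E_f(0)$. This proves (c) and completes the proof of Theorem \ref{thm:example}. \qed

\section{The case when $f$ is quadratic (Theorem \ref{thm:quadratic})}\label{sec:quadratic}

Let $f$ be as in Theorem \ref{thm:quadratic}, regarded as a map of $\mathbb{R}$. An open interval $V\subset(0,1)$ centred at the critical point $\frac12$ is \emph{nice} if $f^k(\partial V)\cap V=\emptyset$ for all $k\ge1$. We use four known facts.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} There are arbitrarily small nice intervals \cite{Mar}.
\item\label{Q2} (Ma\~n\'e \cite{Man}.) For each open neighbourhood $U$ of $\frac12$ there are $C\ge1$ and $\lambda>1$ such that $|(f^k)'(x)|\ge C^{-1}\lambda^k$ whenever $x,\dots,f^{k-1}x\in[0,1]\setminus U$.
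\item\label{Q3} (Koebe principle \cite[Chapter IV]{dMvS}.) If $f^n$ maps an interval diffeomorphically onto $V$, then its distortion on the part mapped onto the middle half of $V$ is at most $9$.
\item\label{Q4} (Decay of geometry \cite{Lyu}; see also \cite{She}.) Consider a nonrenormalizable unimodal map with negative Schwarzian derivative, only repelling cycles, and a nondegenerate recurrent critical point. Let $V_0$ be the open interval bounded by the orientation-reversing fixed point and its other preimage. Let $V_{n+1}$ be the component, containing the critical point, of the domain of the first return map to $V_n$. Then $\liminf_n|V_{n+1}|/|V_n|=0$.
\end{enumerate}

The pairs of intervals in the next lemma are the nice couples also used in \cite{Ji26a}. We need only one couple for each ratio, rather than couples at all small scales.

\begin{lem}\label{lem:couple}
For every $\epsilon\in(0,\frac12)$ there are open intervals $U\subset V\subset(0,1)$ centred at $\frac12$ such that $|U|\le\epsilon|V|$ and $f^k(\partial U)\cap V=\emptyset$ for all $k\ge1$.
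\end{lem}

\begin{proof}
Suppose first that $\frac12$ is recurrent. Apply \ref{Q4} to the last renormalization of $f$, which has the same first return maps to the $V_n$ as $f$ does. Take $U=V_{n+1}$ and $V=V_n$ for suitable $n$. The endpoints of $U$ lie in $V$ but outside the open set of points that return to $V$, as required.

If $\frac12$ is not recurrent, use \ref{Q1} to find a nice $V$ with $f^k(\frac12)\notin\overline V$ for all $k\ge1$. Since $V$ is nice, the first return time to $V$ is locally constant where it is finite. If every point of some interval $(\frac12,\frac12+t)\subset V$ returned to $V$, the return time would be a constant $k$ there, giving $f^k(\frac12)\in\overline V$. So there are points $x>\frac12$ arbitrarily close to $\frac12$ that never return to $V$. Take $U=(1-x,x)$.
\end{proof}

Fix such $U$ and $V$, and let $K$ be the set of points of $[0,1]$ whose orbits never meet $U$. We verify the hypothesis of Corollary \ref{cor:criterion}.

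First, $K$ is tame. Property \ref{T2} follows from \ref{Q2}. For \ref{T1}, let $x\in K$ and let $I$ be the open interval of radius $\delta/|(f^n)'(x)|$ about $x$. Suppose that $j<n$ and that $f^i$ has distortion at most $2$ on $I$ for all $i\le j$. Then $|f^iI|\le4C\delta\lambda^{-(n-i)}$ for these $i$, by \ref{Q2}. Since $\log|f'|$ is Lipschitz on a neighbourhood of the compact forward invariant set $K$, the distortion of $f^{j+1}$ on $I$ is at most $2$, provided $\delta$ is small. The required smallness does not depend on $x$, $n$ or $j$, so \ref{T1} follows by induction.

Next we cover $[0,1]\setminus K$. Consider all pairs $(n,Q)$, where $n\ge0$ and $Q$ is a component of $f^{-n}V$ containing a point whose orbit first meets $U$ at time $n$. For $j<n$, the interval $f^jQ$ misses $\partial U$ and contains a point outside $U$. Hence
\begin{equation}\label{eq:miss}
f^jQ\cap U=\emptyset\qquad(0\le j<n).
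\end{equation}
So $f^n$ maps $Q$ diffeomorphically onto $V$; this extension argument is due to Martens \cite{Mar}. Let $\zeta\in H\subset P\subset Q$ be the preimages of $\frac12$, of $U$, and of the middle half of $V$. The pairs $(H,P)$ form a framed cover of $[0,1]\setminus K$. By \ref{Q3} we have $|H|/|P|\le18\epsilon$ and $\dist(\zeta,\partial P)\ge|P|/10$.

Let $(n,Q)$ and $(n',Q')$ be distinct pairs with $n\le n'$. Then $\zeta\notin Q'$. This follows from \eqref{eq:miss} if $n<n'$, and from $Q\cap Q'=\emptyset$ if $n=n'$. Hence $|\zeta-\zeta'|\ge|P'|/10$.

Now consider the frames that contain a given point $z$ and have lengths in $(r,2r]$. Their points $\zeta$ lie within $2r$ of $z$ and are more than $r/10$ apart, so there are at most $41$ of them. Therefore
\[
\|[0,1]\setminus K\|_s\le41(18\epsilon)^s .
\]
As $\epsilon$ is arbitrary, Corollary \ref{cor:criterion} gives Theorem \ref{thm:quadratic}. \qed

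\end{document}
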